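\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\cT{\mathcal T}
\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\nn{^{(n)}}

\title{Short proofs of tree limits for random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Janson's theorems on the Elek--Tardos limits of
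generalized split trees, Crump--Mode--Jagers trees, and simply generated
trees with complete condensation, all under the original hypotheses.
For the first two classes the main step is to sum a geometric series;
for the third it is to count paths. For split trees the proof also gives a
polynomial bound on the error probability, and an extension to infinite
split vectors.
\end{abstract}

\maketitle

\section{Introduction}

Elek and Tardos \cite{ET} defined limits of finite trees through the distances
between randomly sampled vertices. Janson \cite{J} developed their theory
and, in the main part of his paper, determined the limits of several large
classes of random trees. One of his limit theorems, for critical
Galton--Watson trees with finite variance, restates a theorem of Aldous
\cite{Aldous}, and we do not reprove it. The other general limit theorems,
which we take together as the main result of \cite{J}, concern trees with
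condensation \cite[Theorems 10.1 and 11.1]{J}, split trees
\cite[Theorems 13.1 and 13.4]{J}, and Crump--Mode--Jagers trees
\cite[Theorem 14.3]{J}. This note gives simpler proofs of all of them.

In a tree with complete condensation, random vertices lie at asymptotically
independent geometric distances from one central vertex. Stufler
\cite{Stufler} found the corresponding local limit around one random vertex.
The proof in \cite{J} starts from a quenched limit theorem for fringe trees
and refines it in four lemmas. In Section~\ref{Scond} we instead condition on
the degrees and count the possible paths to the sampled vertices.

In the other two classes, the assertion is that the distance between two
random vertices is close to a constant times $\log n$. For split trees,
earlier results on depths and distances are due to Devroye \cite{Devroye},
Holmgren \cite{Holmgren}, and Berzunza, Cai and Holmgren \cite{BCH}. The proof
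of the general case in \cite{J} bounds the size of the tree from above,
couples the path of a random ball with a random walk, passes from balls to
vertices, and then estimates the depth of a common ancestor. In
Section~\ref{Ssplit} all these steps are replaced by one first moment
estimate, used twice.

For Crump--Mode--Jagers trees, \cite{J} quotes the typical depth from
Holmgren and Janson \cite[Theorem 13.61]{HJ}, where it is deduced from
asymptotics of the profile, and treats the common ancestor through a fixed
point equation. In Section~\ref{SCMJ} we obtain the depth from a geometric
series, and replace the fixed point argument by a truncation.

We use no result of \cite{J} or \cite{ET}. Besides the cycle lemma, we quote
two theorems: the law of large numbers \eqref{degrees} for vertex degrees, and
the classical growth theorem \eqref{growth} for branching processes. Both are
used in \cite{J} too, and neither concerns distances. The proof for split
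trees needs no outside result.

\begin{remark}
The techniques have a long history. Exponential first moment bounds are
standard for branching random walks \cite{Biggins}, and have been applied to
heights of split trees \cite{Devroye}; see \cite{Zhang} for recent results on
height and diameter. The sum $\sum_v z^{|v|}$ used below is the profile
polynomial, see e.g.\ \cite{DJN}, and pairs of vertices are grouped by their
common ancestor as in work on the Wiener index \cite{Munsonius}. For the study
of random trees through prescribed degrees, see \cite{BM,AD}. Our point is
that crude forms of these tools already give the theorems of \cite{J}.
\end{remark}

\section{Notation and tree limits}

Trees are rooted, with root $o$ and graph distance $d$. We write $|T|$ for the
number of vertices, $|v|:=d(o,v)$ for the depth of $v$, and $v\wedge w$ for the
last common ancestor of $v$ and $w$. Given the tree under discussion,
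$\xi_1,\xi_2,\dots$ are independent uniform vertices in it. We let
$(x)_r:=x(x-1)\dotsm(x-r+1)$ and $x_+:=\max(x,0)$. Constants $C$ may depend on
the model and on fixed parameters, but not on $n$.

For a finite tree $T$ and $c>0$, let $\tau_r(cT)$ be the law, given $T$, of
the matrix $(c\,d(\xi_i,\xi_j))_{i,j\le r}$. The only limit objects that we
need are the long dendrons $\Upsilon_\nu$ with a one-point base, where $\nu$ is
a probability measure on $[0,\infty)$. For these, $\tau_r(\Upsilon_\nu)$ is the
law of
\begin{equation}
 \bigl((Y_i+Y_j)\mathbf 1\{i\ne j\}\bigr)_{i,j\le r},
\end{equation}
with $Y_i$ independent of law $\nu$. We write $\Upsilon_a$ when $\nu$ is the
point mass at $a$. For random trees $\cT_n$, the statement
$c_n\cT_n\pto\Upsilon_\nu$ means that
$\tau_r(c_n\cT_n)\pto\tau_r(\Upsilon_\nu)$ in the weak topology for each $r$,
and similarly for almost sure convergence.

Since the limit is deterministic, we may average over the tree. This is
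standard; compare \cite[Theorem 8.2]{J} and \cite[Appendix A]{DTW}.

\begin{lemma}\label{Lann}
If, for each $r$, the unconditional law of $(c_nd(\xi_i,\xi_j))_{i,j\le r}$
tends to $\tau_r(\Upsilon_\nu)$, then $c_n\cT_n\pto\Upsilon_\nu$. In
particular, $c_nd(\xi_1,\xi_2)\pto2a$ implies $c_n\cT_n\pto\Upsilon_a$.
\end{lemma}

\begin{proof}
For bounded continuous $f$, let $I_n:=\int f\,d\tau_r(c_n\cT_n)$ and
$I:=\int f\,d\tau_r(\Upsilon_\nu)$. Then $\E I_n\to I$. The hypothesis for
$2r$ vertices, divided into two groups of $r$, gives $\E I_n^2\to I^2$. Hence
$I_n\pto I$. This suffices, as countably many $f$ determine weak convergence.
\end{proof}

\section{Simply generated trees with condensation}\label{Scond}

Given weights $w_k\ge0$, the \emph{simply generated tree} $\cT_n$ is a random
ordered tree with $n$ vertices, chosen with probability proportional to
$\prod_v w_{\delta(v)}$, where $\delta(v)$ is the outdegree of $v$. (We restrict
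to $n$ for which some tree has positive weight.) If $(w_k)$ is a probability
distribution, this is a conditioned Galton--Watson tree. We consider two
cases.
\begin{itemize}
\item[(II)] $(w_k)$ is a probability distribution with mean $\kappa\in(0,1)$,
and $\sum_k w_kz^k=\infty$ for all $z>1$.
\item[(III)] $\sum_k w_kz^k=\infty$ for all $z>0$. Here we put $\kappa:=0$.
\end{itemize}
In case (II), the number $n_k$ of vertices of outdegree $k$ satisfies
\begin{equation}\label{degrees}
 n_k/n\pto w_k,\qquad k\ge0;
\end{equation}
see \cite[Theorem 7.11]{Jsurvey}. Let $\delta_1\ge\dots\ge\delta_n$ be the
outdegrees in $\cT_n$.

\begin{theorem}[Janson]\label{Tcond}
Assume \textup{(II)} or \textup{(III)}, and $\delta_1=(1-\kappa)n+\op(n)$. Then
$\cT_n\pto\Upsilon_\nu$, where $\nu\{\ell\}=(1-\kappa)\kappa^{\ell-1}$ for
$\ell\ge1$. In case \textup{(III)} the limit is thus $\Upsilon_1$.
\end{theorem}

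We think of a vertex of outdegree $k$ as having $k$ ordered \emph{slots} for
its children, and use the following classical count.

\begin{lemma}\label{Lcount}
Choose uniformly an ordered tree on $\{1,\dots,n\}$ in which each vertex has a
prescribed outdegree, these summing to $n-1$. Fix a rooted forest on the same
vertices with $m$ edges, and assign to each edge its own slot of the parent.
The tree contains all these edges in the assigned slots with probability
$1/(n-1)_m$.
\end{lemma}

\begin{proof}
A tree with the given outdegrees is determined by its depth-first order. By
the cycle lemma \cite{DM}, each ordering of the vertices has exactly one cyclic
shift that is such an order. So there are $(n-1)!$ trees, whatever the
outdegrees are. Now contract the prescribed edges one by one, each time
replacing the assigned slot by the list of slots of the child. This maps the
trees containing the forest bijectively onto the trees on $n-m$ vertices with
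certain prescribed outdegrees, and there are $(n-m-1)!$ of those.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcond}]
First, $\delta_2=\op(n)$. In case (III) this holds because
$\delta_1+\delta_2<n$. In case (II), for any fixed $K$, either $\delta_2\le K$
or, by \eqref{degrees},
\[
 \delta_2\le n-\delta_1-\sum_{k\le K}kn_k=n\sum_{k>K}kw_k+\op(n),
\]
and the last sum tends to $0$ as $K\to\infty$.

Condition on $(\delta_i)$, and label the vertices so that $i$ has outdegree
$\delta_i$, breaking ties uniformly at random. All trees with these outdegrees
have the same weight and the same number of such labellings, so the labelled
tree is uniform.

Fix $\ell=(\ell_1,\dots,\ell_r)$ with integers $\ell_i\ge1$, and let
$m:=\sum_i\ell_i$. Let $\cE_\ell$ be the event that each $\xi_i$, $i\le r$, is a
descendant of vertex $1$ at distance $\ell_i$, and that the $r$ paths from $1$
to these vertices meet only at $1$. To specify such paths with their slots, we
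choose in order
\begin{itemize}
\item $r$ slots of vertex $1$, in $(\delta_1)_r$ ways;
\item $m-r$ distinct inner vertices, each with one of its slots;
\item $r$ endpoints, in $(n-1-m+r)_r$ ways.
\end{itemize}
There are $M:=n-1-\delta_1=\kappa n+\op(n)$ slots outside vertex $1$, so the
number $Q$ of choices in the second step lies between $(M-m\delta_2)_+^{m-r}$
and $M^{m-r}$. By Lemma~\ref{Lcount},
\begin{equation}
 \P\bigl(\cE_\ell\mid(\delta_i)\bigr)
 =\frac{(\delta_1)_r\,Q\,(n-1-m+r)_r}{(n-1)_m\,n^r}
 \pto(1-\kappa)^r\kappa^{m-r}=\prod_{i=1}^r\nu\{\ell_i\}.
\end{equation}
By bounded convergence, $\P(\cE_\ell)$ has the same limit. For fixed $r$, the
events $\cE_\ell$ are disjoint and the limits sum to $1$. On $\cE_\ell$ we have
$d(\xi_i,\xi_j)=\ell_i+\ell_j$ for $i\neq j$, so Lemma~\ref{Lann} applies.
\end{proof}

\section{A Chernoff bound for logarithmic trees}\label{Slog}

Each of the two remaining models comes with a finite or infinite sequence of
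random variables $V_i\in[0,1]$ such that
\begin{equation}\label{phi}
 \gf(s):=\E\sum_iV_i^s,\qquad s>0,
\end{equation}
is finite in a neighbourhood of $1$, hence differentiable at $1$, and
\begin{equation}\label{chi}
 \gf(1)=1,\qquad \chi:=-\gf'(1)=\E\sum_iV_i\log(1/V_i)>0.
\end{equation}
Since $\gf$ is nonincreasing, it follows that $\gf(s)<1$ for all $s>1$.

The next lemma shows that upper bounds on a generating function control both
tails. The index $n$ may be discrete or continuous.

\begin{lemma}\label{Lchern}
Let $X_n$ be random variables and let $L_n\to\infty$ be numbers. Suppose that
\begin{equation}\label{mgf}
 \E z^{X_n}=O\bigl(e^{(s-1)L_n}\bigr)
\end{equation}
for each fixed $(z,s)$ sufficiently close to $(1,1)$ with $z\gf(s)<1$. Then for
each $\eps>0$ there is $c>0$ such that
\[
 \P\bigl(|X_n/L_n-1/\chi|>\eps\bigr)=O\bigl(e^{-cL_n}\bigr).
\]
\end{lemma}

\begin{proof}
Take $z=e^\lambda$ and $s=1+\lambda/\chi+\eps|\lambda|/2$. By \eqref{chi},
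$z\gf(s)=1-\chi\eps|\lambda|/2+o(\lambda)$, so \eqref{mgf} holds for all small
$\lambda\ne0$. Markov's inequality gives
\[
 \P\bigl(\lambda(X_n-L_n/\chi)>\eps|\lambda|L_n\bigr)
 \le e^{-(\lambda/\chi+\eps|\lambda|)L_n}\E z^{X_n}
 =O\bigl(e^{-\eps|\lambda|L_n/2}\bigr).
\]
Use this with one positive and one negative $\lambda$.
\end{proof}

\section{Split trees}\label{Ssplit}

Fix an integer $b\ge2$ and, for each $n\ge1$, a random vector
$(N_0\nn,\dots,N_b\nn)$ of nonnegative integers with sum $n$. Balls move down
the infinite $b$-ary tree by the following rule. A vertex that receives
$j\ge1$ balls draws an independent copy of the $j$th vector, keeps $N_0^{(j)}$
balls, and sends $N_i^{(j)}$ to its $i$th child. Give $n$ balls to the root, and
let $B_v$ be the number received by $v$. The \emph{generalized split tree} is
$\cT_n:=\{v:B_v\ge1\}$. The hypotheses of \cite{J} are:
\begin{itemize}
\item[(S1)] $N_0\nn\le C_0$ for a constant $C_0$.
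\item[(S2)] $(N_i\nn/n)_{i=1}^b\dto(V_i)_{i=1}^b$ for some random vector
$(V_i)$.
\item[(S3)] $q_n:=\P(\max_{i\ge1}N_i\nn=n)<1$ for all $n$, and
$\P(\max_iV_i=1)<1$.
\end{itemize}
The split trees of Devroye \cite{Devroye} are a special case. By (S1) and (S2),
$\sum_iV_i=1$, and then (S3) shows that \eqref{chi} holds.

\begin{theorem}[Janson, with an error bound]\label{Tsplit}
Assume \textup{(S1)--(S3)}. Then
\begin{equation}\label{splitlim}
 \frac1{\log n}\cT_n\pto\Upsilon_{1/\chi}.
\end{equation}
Moreover, for each $\eps>0$ there is $c>0$ such that
\begin{equation}\label{rate}
 \P\Bigl(\Bigl|\frac{d(\xi_1,\xi_2)}{\log n}-\frac2\chi\Bigr|>\eps\Bigr)
 =O(n^{-c}).
\end{equation}
\end{theorem}

Below, sums over $i$ and $j$ run over the children $1,\dots,b$. By (S2),
\begin{equation}\label{phin}
 \gf_n(s):=\E\sum_i\bigl(N_i\nn/n\bigr)^s\to\gf(s),\qquad s>0.
\end{equation}
Since $q_n\le\gf_n(2)\to\gf(2)<1$, (S3) gives $q:=\sup_nq_n<1$.

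\begin{lemma}\label{Lsum}
If $z,s>0$ satisfy $z\gf(s)<1$ and $zq<1$, then
\begin{equation}\label{sum}
 \E\sum_{v\in\cT_n}z^{|v|}B_v^s\le Cn^s,\qquad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho$ with $\max(\gf(s),q)<\rho<1/z$. Then choose $n_0$ such that
$\gf_n(s)\le\rho$ for $n>n_0$, and $K\ge1$ such that $q+b/K\le\rho$. We claim
that $f(n):=n^sK^{\min(n,n_0)}$ is a Lyapunov function:
\begin{equation}\label{drift}
 \E\sum_if\bigl(N_i\nn\bigr)\le\rho f(n),\qquad n\ge1.
\end{equation}
For $n>n_0$, the left side is at most $K^{n_0}n^s\gf_n(s)\le\rho f(n)$. For
$n\le n_0$, the expected number of children that receive all $n$ balls is
$q_n$, and every other child contributes at most $f(n)/K$. The left side is then
at most $(q+b/K)f(n)$. This proves \eqref{drift}.

By induction on $k$, $\E\sum_{|v|=k}f(B_v)\le\rho^kf(n)$. Multiply by $z^k$ and
sum over $k$ to get \eqref{sum} with $C=K^{n_0}/(1-z\rho)$.
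\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsplit}]
By \eqref{sum} with $(z,s)=(1,2)$, the tree is a.s.\ finite. Thus every ball is
kept somewhere, and (S1) gives $|\cT_n|\ge n/C_0$.

Fix $z>0$ and $s>1/2$ with $z\gf(s)<1$ and $zq<1$. By Lemma~\ref{Lsum},
\[
 F(n):=\E\sum_{v\in\cT_n}z^{|v|}\le Cn^s;
\]
we put $F(0):=0$. If $v\wedge w=o$, then $d(v,w)=|v|+|w|$, and either one of
$v,w$ is the root or they lie in the subtrees of two different children. These
subtrees are independent given the split at the root. Hence, summing over
ordered pairs,
\begin{align}
 \E\sum_{v\wedge w=o}z^{d(v,w)}
 &=\E\Bigl[1+2z\sum_iF(N_i\nn)+z^2\sum_{i\ne j}F(N_i\nn)F(N_j\nn)\Bigr]
 \notag\\
 &\le\E\Bigl(1+z\sum_iF(N_i\nn)\Bigr)^2\le Cn^{2s}.\label{rootpairs}
\end{align}
Given $B_u=k\ge1$, the subtree at $u$ is a copy of $\cT_k$. Group all pairs
according to $u=v\wedge w$, apply \eqref{rootpairs} at each $u$, and use
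Lemma~\ref{Lsum} again, now with parameters $(1,2s)$. This yields
\begin{equation}
 \E\sum_{v,w\in\cT_n}z^{d(v,w)}\le C\E\sum_{u\in\cT_n}B_u^{2s}\le Cn^{2s}.
\end{equation}
Since $|\cT_n|\ge n/C_0$, we obtain $\E z^{d(\xi_1,\xi_2)}\le Cn^{2s-2}$. The
conditions $s>1/2$ and $zq<1$ hold near $(1,1)$, so Lemma~\ref{Lchern} with
$L_n=2\log n$ gives \eqref{rate}. Lemma~\ref{Lann} then gives \eqref{splitlim}.
\end{proof}

\begin{remark}
Janson \cite[Remark 13.10]{J} conjectured an extension to $b=\infty$ under
suitable conditions. The proof above gives one. Let $(V_i)_1^\infty$ be a random
probability vector, keep (S1) and (S3), and replace (S2) by the assumption that,
for some $s_0\in(0,1)$, $\gf_n(s)\to\gf(s)<\infty$ for all $s>s_0$. Then
Theorem~\ref{Tsplit} still holds, and only two changes are needed. In
Lemma~\ref{Lsum}, take $s>s_0$ and replace $b$ by $n_0$, since at most $n$
children receive balls. In \eqref{rootpairs}, take $2s-1>s_0$ and use the
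Cauchy--Schwarz inequality:
\[
 \E\Bigl(\sum_i(N_i\nn)^s\Bigr)^2\le n\E\sum_i(N_i\nn)^{2s-1}
 =n^{2s}\gf_n(2s-1)\le Cn^{2s}.
\]
\end{remark}

\section{Crump--Mode--Jagers trees}\label{SCMJ}

Consider a population founded by one individual at time $0$. Individuals have
independent, identically distributed lives, and bear children at ages
$0\le\eta_1\le\eta_2\le\dots\le\infty$, where $\eta_i=\infty$ if the number $N$
of children is less than $i$. Let $\mu$ be the intensity measure of the finite
$\eta_i$, and $\widehat\mu(\theta):=\int e^{-\theta t}\mu(dt)$. The hypotheses
of \cite{J} are:
\begin{itemize}
\item[(B1)] $\mu\{0\}<1$, and $\mu$ is nonlattice.
\item[(B2)] $N\ge1$ a.s., and $\E N>1$.
\item[(B3)] $\widehat\mu(\alpha)=1$ for some $\alpha>0$, and
$\widehat\mu(\theta)<\infty$ for some $\theta<\alpha$.
\item[(B4)] $\E[X\log X]<\infty$, where $X:=\sum_ie^{-\alpha\eta_i}$.
\end{itemize}
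Let $\cT(t)$ be the family tree of those born by time $t$, and let
$Z_t:=|\cT(t)|$.

The process is stopped by means of a weight. The life of an individual
includes a c\`adl\`ag function $\psi\ge0$, not a.s.\ identically zero, which
gives its weight at each age. We assume
\begin{itemize}
\item[(B5)] $\E\sup_te^{-\theta t}\psi(t)<\infty$ for some $\theta<\alpha$.
\end{itemize}
Let $Z_t^\psi$ be the total weight at time $t$, and put
$t_n:=\inf\{t:Z^\psi_t\ge n\}$ and $\cT_n:=\cT(t_n)$. The choice $\psi=1$ stops
the tree when its size reaches $n$. Finally, let
$\beta:=\int te^{-\alpha t}\mu(dt)$.

\begin{theorem}[Janson]\label{TCMJ}
Assume \textup{(B1)--(B5)}. Then, almost surely and hence in probability,
\begin{equation}
 \frac1{\log n}\cT_n\to\Upsilon_{1/(\alpha\beta)}.
\end{equation}
\end{theorem}

We use the growth theorem of Nerman \cite[Theorem 5.4]{Nerman}, together with
the $x\log x$ criterion of Doney \cite{Doney}; see also \cite[Section 5]{HJ}.
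Under (B1)--(B5), all $Z_t$ are a.s.\ finite, and there are a random variable
$W$ and a constant $c_\psi\in(0,\infty)$ such that, as $t\to\infty$,
\begin{equation}\label{growth}
 e^{-\alpha t}Z_t\asto W,\qquad e^{-\alpha t}Z_t^\psi\asto c_\psi W,
 \qquad W>0\text{ a.s.},\qquad \E W<\infty.
\end{equation}
By (B5), $Z^\psi_t$ is a.s.\ bounded on bounded intervals, so \eqref{growth}
implies
\begin{equation}\label{tn}
 \alpha t_n/\log n\asto1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TCMJ}]
Put $V_i:=e^{-\alpha\eta_i}$. Then $\gf(s)=\widehat\mu(\alpha s)$, and by (B1)
and (B3) the assumptions of Section~\ref{Slog} hold with $\chi=\alpha\beta$.
Give a life to every potential individual $v$, that is, to every finite string
of positive integers. Let $\sigma_v\le\infty$ be its time of birth, and let
$A_v:=e^{-\alpha\sigma_v}$. By independence,
\begin{equation}\label{gen}
 \E\sum_{|v|=k}A_v^s=\gf(s)^k.
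\end{equation}
We sample $\xi_1,\xi_2$ from $\cT(t)$, and write $\P_*$ and $\E_*$ for
probability and expectation given the whole branching process.

\smallskip\noindent\emph{Step 1: the depth.}
If $z\gf(s)<1$, then $S(z,s):=\sum_vz^{|v|}A_v^s$ has mean
$\sum_k(z\gf(s))^k<\infty$. By monotonicity and rational approximation, a.s.\
$S(z,s)$ is finite for all such $(z,s)$ near $(1,1)$ simultaneously. Since
$A_v\ge e^{-\alpha t}$ for $v\in\cT(t)$, \eqref{growth} gives
\[
 \E_*z^{|\xi_1|}\le\frac{e^{s\alpha t}S(z,s)}{Z_t}
 =O\bigl(e^{(s-1)\alpha t}\bigr).
\]
Lemma~\ref{Lchern}, applied under $\P_*$, shows that a.s.\
$|\xi_1|/(\alpha t)\to1/\chi$ in $\P_*$-probability.

\smallskip\noindent\emph{Step 2: the common ancestor.}
We begin as in \cite{J}. By \eqref{growth}, applied to $u$ and its descendants,
the fraction of $\cT(t)$ in the subtree at $u$ tends a.s.\ to
$Y_u:=A_uW_u/W$, where $W_u$ is a copy of $W$ independent of $A_u$. Fatou's
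lemma gives $\sum_{|u|=k}A_uW_u\le W$. Both sides have the same finite mean by
\eqref{gen}, so $\sum_{|u|=k}Y_u=1$ a.s. By Fatou's lemma again,
\begin{equation}\label{lca}
 \liminf_{t\to\infty}\P_*\bigl(|\xi_1\wedge\xi_2|<k\bigr)
 \ge\sum_{\substack{|u|=|u'|=k\\u\ne u'}}Y_uY_{u'}
 \ge1-\max_{|u|=k}Y_u.
\end{equation}
For any $K>0$,
\[
 \max_{|u|=k}A_uW_u\le K\Bigl(\sum_{|u|=k}A_u^2\Bigr)^{1/2}
 +\sum_{|u|=k}A_u(W_u-K)_+.
\]
By \eqref{gen} and Jensen's inequality, the right side has mean at most
$K\gf(2)^{k/2}+\E(W-K)_+$. Letting $k\to\infty$ and then $K\to\infty$, we see
that $\inf_k\max_{|u|=k}Y_u=0$ a.s. Hence \eqref{lca} shows that a.s.\
$|\xi_1\wedge\xi_2|/t\to0$ in $\P_*$-probability.

\smallskip
Now $d(\xi_1,\xi_2)=|\xi_1|+|\xi_2|-2|\xi_1\wedge\xi_2|$. By the two steps,
a.s.\ $d(\xi_1,\xi_2)/(\alpha t)\to2/\chi$ in $\P_*$-probability. Under $\P_*$
the times $t_n$ are deterministic, so we may take $t=t_n$ and use \eqref{tn}.
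Thus, a.s., every off-diagonal entry of the distance matrix of
$\cT_n/\log n$ tends to $2/\chi$ in $\P_*$-probability, which is the assertion.
\end{proof}

\begin{remark}
Condition (B4) enters only through \eqref{growth}. Janson \cite[Section 14]{J}
conjectured that it can be omitted; the proof above does not settle this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
L. Addario-Berry and S. Donderwinkel,
Random trees have height $O(\sqrt n)$.
\texttt{arXiv}:2201.11773.

\bibitem{Aldous}
D. Aldous,
The continuum random tree III.
\emph{Ann. Probab.} \textbf{21} (1993), 248--289.

\bibitem{BCH}
G. Berzunza, X. S. Cai and C. Holmgren,
The fluctuations of the giant cluster for percolation on random split trees.
\texttt{arXiv}:1902.08109.

\bibitem{Biggins}
J. D. Biggins,
Chernoff's theorem in the branching random walk.
\emph{J. Appl. Probab.} \textbf{14} (1977), 630--636.

\bibitem{BM}
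N. Broutin and J.-F. Marckert,
Asymptotics of trees with a prescribed degree sequence and applications.
\emph{Random Structures Algorithms} \textbf{44} (2014), 290--316.

\bibitem{Devroye}
L. Devroye,
Universal limit laws for depths in random trees.
\emph{SIAM J. Comput.} \textbf{28} (1998), 409--432.

\bibitem{Doney}
R. A. Doney,
A limit theorem for a class of supercritical branching processes.
\emph{J. Appl. Probab.} \textbf{9} (1972), 707--724.

\bibitem{DJN}
M. Drmota, S. Janson and R. Neininger,
A functional limit theorem for the profile of search trees.
\emph{Ann. Appl. Probab.} \textbf{18} (2008), 288--333.

\bibitem{DTW}
V. Dubach, P. Th\'evenin and S. Wagner,
Limits of descent-biased trees.
\texttt{arXiv}:2609.15451.

\bibitem{DM}
A. Dvoretzky and Th. Motzkin,
A problem of arrangements.
\emph{Duke Math. J.} \textbf{14} (1947), 305--313.

\bibitem{ET}
G. Elek and G. Tardos,
Convergence and limits of finite trees.
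\emph{Combinatorica} \textbf{42} (2022). \texttt{arXiv}:2001.00905.

\bibitem{Holmgren}
C. Holmgren,
Novel characteristics of split trees by use of renewal theory.
\emph{Electron. J. Probab.} \textbf{17} (2012). \texttt{arXiv}:1005.4594.

\bibitem{HJ}
C. Holmgren and S. Janson,
Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees.
\emph{Probab. Surv.} \textbf{14} (2017), 53--154.
Numbering as in \texttt{arXiv}:1601.03691.

\bibitem{Jsurvey}
S. Janson,
Simply generated trees, conditioned Galton--Watson trees, random allocations
and condensation.
\emph{Probab. Surv.} \textbf{9} (2012), 103--252.

\bibitem{J}
S. Janson,
Tree limits and limits of random trees.
\emph{Combin. Probab. Comput.} \textbf{30} (2021).
Numbering as in \texttt{arXiv}:2005.13832, version of May 2020.

\bibitem{Munsonius}
G. O. Munsonius,
On the asymptotic internal path length and the asymptotic Wiener index of
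random split trees.
\emph{Electron. J. Probab.} \textbf{16} (2011). \texttt{arXiv}:1101.2570.

\bibitem{Nerman}
O. Nerman,
On the convergence of supercritical general (C-M-J) branching processes.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 365--395.

\bibitem{Stufler}
B. Stufler,
Local limits of large Galton--Watson trees rerooted at a random vertex.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019).
\texttt{arXiv}:1611.01048.

\bibitem{Zhang}
S. Zhang,
Height and diameter of split trees with an application to Plancherel trees.
\texttt{arXiv}:2604.25877.

\end{thebibliography}

\end{document}
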